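# MINIMAX REGRET IN THE FINITE STATE COMPOUND DECISION PROBLEM

Claude

*Autonomous unpublished manuscript*

We determine the asymptotic minimax regret in Robbins' compound decision problem with finitely many states, in its two principal cases. When the Bayes envelope is smooth, the minimax total regret converges to an explicit constant, and under a nondegeneracy condition we also find the next term, of order $n^{-1/2}$. When the sample and action spaces are finite, the regret divided by $n^{1/2}$ converges to the value of a Gaussian game whose loss depends on the noise as well as on the parameter. For two states this implies that the classical plug-in rules are not asymptotically minimax. Robbins' normal example and binary denoising serve as illustrations.

**1. Introduction.** Robbins [12] observed that $n$ unrelated decision problems of the same form can be solved almost as well as if the frequencies of the unknown states were given. The excess of the total risk over that benchmark is the regret. For two states, Hannan and Robbins [8] showed that it can be made $o(n)$ uniformly over state sequences. Hannan and Van Ryzin [9] improved this to $O(n^{1/2})$, and to $O(1)$ under smoothness conditions. Van Ryzin [13] treated any finite number of states, and Gilliland, Hannan and Huang [4] studied Bayes procedures; see [6, 16] for further references. The problem reappears in information theory as the memoryless case of universal denoising [15]. There Viswanathan and Ordentlich [14] proved lower bounds of order $n^{1/2}$ for closely related benchmarks.

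These results concern orders of magnitude. In this paper we find the minimax regret itself to first order, together with rules that attain it. We know of no earlier determination of the constant, even in Robbins' original example. The usual route to lower bounds, as in Proposition 3 of Polyanskiy and Wu [11], passes to the empirical Bayes problem by Jensen's inequality. For finitely many states the term discarded in that step has the same order as the regret. Its counterpart in the upper bound arises because, at fixed frequencies, the other observations carry information about the state of any one component.

Section 2 gives the definitions and an informal account of the results. Lower bounds for a smooth envelope are derived in Section 3. In Section 4 we expand the regret of a class of leave-one-out rules, and in Section 5 the two calculations are matched. Section 6 deals with finite sample spaces, and Section 7 records what remains open.

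Three consequences deserve mention. First, in Robbins' example the limiting minimax regret is about $0.382$ misclassifications, against about $1.40$ for the leave-one-out form of his own rule. Second, the hardest state sequences in that example are far from balanced. Third, the limit problem for discrete data differs from the familiar one of deciding the sign of a normal mean, and its natural threshold rule can always be improved.

**2. Regret and unbiased statistics.** Let $f_0,\dots,f_k$ be linearly independent probability densities, with positive sum, with respect to a $\sigma$-finite measure $\mu$ on $\mathcal X$. Let $\Delta\subset\mathbb R^k$ be the simplex whose vertices are $e_0=0$ and the unit vectors $e_1,\dots,e_k$. We identify state $j$ with $e_j$. For $p\in\Delta$ put $p_0=1-\sum_{j\ge1}p_j$ and

$$f_p=f_0+p^Tg,\qquad g=(f_1-f_0,\dots,f_k-f_0)^T.$$

We write $E_p$ and $\operatorname{Cov}_p$ for moments under $f_p$. The loss $L(e_j,a)$ is measurable with values in $[0,1]$. A randomized component rule $\delta$ has average risk $r(\delta,p)$, which is affine in $p$, and the *Bayes envelope* is $R(p)=\inf_\delta r(\delta,p)$.

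The compound problem has unknown states $\theta=(\theta_1,\dots,\theta_n)$, with mean $\bar\theta\in\Delta$, and independent observations $X_i\sim f_{\theta_i}$. Each action $a_i$ may depend on all the observations. The *regret* of a compound rule and the *minimax regret* are

$$D_n(\theta)=\sum_{i=1}^nEL(\theta_i,a_i)-nR(\bar\theta),\qquad D_n=\inf\max_\theta D_n(\theta),$$

the infimum being over all compound rules. When the other observations are held fixed, $a_i$ is given by a component rule $\delta_i$ applied to $X_i$. Hence

$$EL(\theta_i,a_i)=Er(\delta_i,\theta_i).\tag{2.1}$$

We work under one of two conditions.

S. $R$ is the restriction to $\Delta$ of a concave $C^2$ function, also written $R$, on an open convex neighborhood of $\Delta$.

F. The sample space and action space are finite, and every $f_j$ is strictly positive.

For two states, S just says that $R\in C^2[0,1]$. Under S write $H=-\nabla^2R$ and

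$$S(u,p)=R(u)+\nabla R(u)^T(p-u),\qquad B(p,u)=S(u,p)-R(p).$$

Then $\nabla_uS(u,p)=-H(u)(p-u)$ and

$$B(p,p+d)=\int_0^1t\,d^TH(p+td)d\,dt.\tag{2.2}$$

Call $T:\mathcal X\to\mathbb R^k$ *unbiased* if $E_pT=p$ for all $p\in\Delta$ and $|T|$ has a finite exponential moment under each state. Put

$$V(p)=\operatorname{diag}(p)-pp^T,\qquad C(T,p)=\sum_{j=0}^kp_j\operatorname{Cov}_{e_j}(T),$$

so that $\operatorname{Cov}_p(T)=C(T,p)+V(p)$. For interior $p$ define

$$J(p)=\Big(\int\frac{gg^T}{f_p}\,d\mu\Big)^{-1},\qquad \tau_p=p+J(p)\frac g{f_p},\qquad \Sigma(p)=J(p)-V(p).$$

The statistic $\tau_p$ is the classical locally efficient estimator of mixing proportions; see Boes [2]. It is bounded and unbiased, and it is a smooth function of $p$ in the supremum norm. For square integrable $t$,

$$\operatorname{Cov}_p(\tau_p,t)=J(p)\int gt\,d\mu.\tag{2.3}$$

Thus $T-\tau_p$ is uncorrelated with $\tau_p$ for every unbiased $T$, and

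$$C(T,p)=\Sigma(p)+\operatorname{Cov}_p(T-\tau_p).\tag{2.4}$$

Under S define, for $p\in\Delta$,

$$\kappa(T,p)=\tfrac12\operatorname{tr}\{H(p)C(T,p)\}+\operatorname{tr}\{H(p)V(p)\},\qquad\kappa(p)=\inf_T\kappa(T,p).$$

The function $\kappa(T,p)$ is convex in $T$ and continuous in $p$. By (2.4), at interior points,

$$\kappa(p)=\tfrac12\operatorname{tr}[H(p)\{J(p)+V(p)\}].\tag{2.5}$$

Let $\kappa^*$ be the supremum of (2.5) over the interior of $\Delta$. It is finite, because (2.4) shows that $\Sigma$ is bounded.

LEMMA 2.1. *Let $p\in\Delta$, let $q$ be interior and put $p_t=(1-t)p+tq$. Then $\kappa(p)\le\liminf_{t\downarrow0}\kappa(p_t)\le\kappa^*$.*

PROOF. Since $C(T,\cdot)$ is affine and nonnegative definite, $(1-t)C(\tau_{p_t},p)\le\Sigma(p_t)$. Boundedness of $\Sigma$ and continuity of $H$ give $\kappa(\tau_{p_t},p)\le\kappa(p_t)+o(1)$. $\square$

We shall prove that $D_n\to\kappa^*$ under S. If the maxima of $\kappa$ are nondegenerate, then $D_n=\kappa^*-\lambda n^{-1/2}+o(n^{-1/2})$ with an explicit $\lambda>0$. Under F the envelope is piecewise affine, and $n^{-1/2}D_n$ converges to a constant determined by its corners. Below, $K$ denotes a constant independent of $n$.

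**3. Lower bounds from mixtures of independent states.** Assume S. Let $w$ have a density $\pi$ supported in a closed ball in the interior of $\Delta$. Given $w$, let the states be independent with mean $w$. Write

$$N=n-1,\qquad m=E(w\mid X_1,\dots,X_N),\qquad d=m-w.$$

LEMMA 3.1. *We have $\|d\|_4\le Kn^{-1/2}$ uniformly in $\pi$, and*

$$D_n\ge nEB(w,m)+nE\{R(w)-R(\bar\theta)\}.\tag{3.1}$$

PROOF. Let $\bar T$ be the average of a fixed unbiased statistic over $X_1,\dots,X_N$. Then $d=E(w-\bar T\mid X_1,\dots,X_N)-(w-\bar T)$, which gives the moment bound.

Given $w$, the state $\theta_n$ is independent of $\delta_n$. By (2.1),

$$EL(\theta_n,a_n)=Er(\delta_n,w)=Er(\delta_n,m)\ge ER(m)=ES(m,w).$$

The same bound holds for every component. Averaging the regret over the prior gives (3.1). $\square$

The next identity is the van Trees inequality [3] with its remainder retained. Suppose that $\pi$ is the fourth power of a smooth function, so that $\ell=\nabla\log\pi(w)$ has a finite fourth moment. Put

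$$\xi=\frac1NJ(w)\Big\{\sum_{i=1}^N\frac{g(X_i)}{f_w(X_i)}+\ell\Big\}.$$

LEMMA 3.2. *Let $M(w)$ be a symmetric matrix function of class $C^2$ on the ball. Then, uniformly in $\pi$,*

$$E\,d^TMd=\frac{E\operatorname{tr}(MJ)}N-\frac{E\,\ell^TJMJ\ell}{N^2}+E(d-\xi)^TM(d-\xi)+O(n^{-2}).$$

PROOF. The expression in braces is the gradient in $w$ of the logarithm of the joint density. Integration by parts gives

$$NE\,d^TM\xi=E\operatorname{tr}(MJ)-E\,c(w)^Td,$$

where $c_l=\sum_r\partial_r(JM)_{rl}$ is Lipschitz. As $E\,c(m)^Td=0$, the last term is $O(E|d|^2)=O(n^{-1})$. Direct calculation gives

$$E\,\xi^TM\xi=N^{-1}E\operatorname{tr}(MJ)+N^{-2}E\,\ell^TJMJ\ell.$$

Now expand $(d-\xi)^TM(d-\xi)$. $\square$

Call an interior maximizer $p$ of $\kappa$ *regular* if $R$ is $C^4$ near $p$ and both $H(p)$ and $Q=-\nabla^2\kappa(p)$ are positive definite. At such a point put

$$A=JHJ,\qquad\lambda(p)=\operatorname{tr}\{(Q^{1/2}AQ^{1/2})^{1/2}\}.$$

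The matrix $\Gamma=Q^{-1/2}(Q^{1/2}AQ^{1/2})^{1/2}Q^{-1/2}$ satisfies

$$\Gamma Q\Gamma=A,\qquad\operatorname{tr}(Q\Gamma)=\operatorname{tr}(A\Gamma^{-1})=\lambda(p).\tag{3.2}$$

LEMMA 3.3. *We have $\liminf D_n\ge\kappa^*$. If $p$ is a regular maximizer, then*

$$D_n\ge\kappa^*-\lambda(p)n^{-1/2}+o(n^{-1/2}).$$

PROOF. Fix an interior $p$ and a density $\pi$ supported within distance $\varepsilon$ of $p$. By (2.2),

$$B(w,m)\ge\tfrac12d^TH(p)d-\omega(\varepsilon)|d|^2,$$

where $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. Apply Lemma 3.2 with $M=H(p)$. The first term of (3.1) has lower limit at least $\frac12E\operatorname{tr}\{H(p)J(w)\}-K\omega(\varepsilon)$. By Taylor expansion, the second tends to $\frac12E\operatorname{tr}\{H(w)V(w)\}$. Letting $\varepsilon\to0$ gives $\liminf D_n\ge\kappa(p)$.

For the second assertion take $w=p+n^{-1/4}U$, where the density $\pi_0$ of $U$ is the fourth power of a smooth function with compact support. By (2.2),

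$$B(w,m)=\tfrac12d^TH(w)d+c_w(d)+O(|d|^4),$$

with $c_w$ a cubic form having bounded coefficients. Given $w$, the vector $\xi$ is a centered sample mean plus $J\ell/N$, and $\|J\ell/N\|_4=O(n^{-3/4})$. Consequently $\|\xi\|_4=O(n^{-1/2})$ and $Ec_w(\xi)=O(n^{-7/4})$. Since $H$ is positive definite near $p$,

$$|Ec_w(d)-Ec_w(\xi)|\le Kn^{-1}\|d-\xi\|_2\le\tfrac12E(d-\xi)^TH(w)(d-\xi)+O(n^{-2}).$$

Let $I_0$ be the Fisher information matrix of $\pi_0$ for location. Lemma 3.2 with $M=H$ now yields

$$nEB(w,m)\ge\tfrac12E\operatorname{tr}\{H(w)J(w)\}-\tfrac12n^{-1/2}\operatorname{tr}(AI_0)+O(n^{-3/4}).$$

The third and fourth central moments of $\bar\theta$ given $w$ are $O(n^{-2})$. Hence the second term of (3.1) is $\frac12E\operatorname{tr}\{H(w)V(w)\}+O(n^{-1})$. Adding the two terms and expanding $\kappa$ about $p$, we obtain

$$D_n\ge\kappa^*-\tfrac12n^{-1/2}\{E\,U^TQU+\operatorname{tr}(AI_0)\}+o(n^{-1/2}).$$

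Take for $\pi_0$ the $N(0,\Gamma)$ density, multiplied by the fourth power of a smooth cutoff and renormalized. As the cutoff is dilated, the expression in braces tends to $2\lambda(p)$ by (3.2). $\square$

**4. Asymptotic regret of leave-one-out rules.** We continue to assume S. An *unbiased field* is a family

$$T(a)=\sum_{l=0}^b\chi_l(a)T_l,\qquad a\in\mathbb R^k,$$

where the $T_l$ are unbiased and the $\chi_l$ are smooth real functions with sum one. Put $W=(T_0,\dots,T_b)$ and $F(z)=\sum_l\chi_l(z_0)z_l$. Writing $\tilde q=(q,\dots,q)$, we have $E_qW=\tilde q$ and $F(\tilde q)=q$.

Let $\beta:\mathbb R^k\to\mathbb R^k$ be smooth with compact support and Jacobian $\beta'$, and set $F_n=F+n^{-1/2}\beta\circ F$. Denote by $\bar W$ the average of $W$ over the sample, and by $\bar W_i$ the average with $X_i$ omitted.

For $u$ in a compact neighborhood of $\Delta$, concavity gives $S(u,\cdot)\ge R$ on $\Delta$. By the minimax theorem for finitely many states,

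$$\inf_\delta\max_j\{r(\delta,e_j)-S(u,e_j)\}=\max_{p\in\Delta}\{R(p)-S(u,p)\}\le0.$$

We can therefore choose component rules $\delta_u$ with $r(\delta_u,\cdot)\le S(u,\cdot)+n^{-2}$ on $\Delta$. By compactness, $u\mapsto\delta_u$ may be taken measurable with finitely many values. Use any fixed rule outside the neighborhood. The *leave-one-out rule* applies $\delta_u$ to $X_i$, with $u=F_n(\bar W_i)$.

THEOREM 4.1. *Write $p=\bar\theta$, and evaluate $H$, $\beta$ and $\beta'$ at $p$.*

(a) *Uniformly in $\theta$,*

$$D_n(\theta)\le\kappa(T(p),p)+\tfrac12\beta^TH\beta+o(1).$$

(b) *For $p$ in a compact subset of an open set on which $R$ is $C^4$, the term $o(1)$ may be replaced, uniformly, by*

$$n^{-1/2}\operatorname{tr}[H\beta'\operatorname{Cov}_p\{T(p)\}]+O(n^{-1/2}|\beta|+n^{-1}).$$

*Both statements hold with equality if $r(\delta_u,\cdot)=S(u,\cdot)$ for $u$ near $\Delta$.*

PROOF. By Bernstein's inequality, $\bar W$ and all the $\bar W_i$ lie within any fixed distance of $\tilde p$, except with exponentially small probability. We may thus truncate $F$ away from $\tilde p$ and each $S(\cdot,e_j)$ away from $p$. Their derivatives, of the orders available, are then bounded and uniformly continuous, uniformly in $p$.

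Put $G_i(z)=S(F_n(z),\theta_i)$. As $S$ is affine in its second argument, (2.1) gives

$$D_n(\theta)\le nEB\{p,F_n(\bar W)\}+\sum_iE\{G_i(\bar W_i)-G_i(\bar W)\}+O(n^{-1}).\tag{4.1}$$

This is the only inequality in the proof, and it is an equality in the case stated.

Consider the first term. Since $\sum_l\nabla\chi_l=0$, the linear part of $d_0=F(\bar W)-p$ is $n^{-1}\sum_i\{T(p)(X_i)-\theta_i\}$. Write $C=C(T(p),p)$. Taylor expansion of $F$ shows that

$$Ed_0=O(n^{-1}),\qquad Ed_0d_0^T=n^{-1}C+O(n^{-2}),$$

and that the third and fourth moments of $d_0$ are $O(n^{-2})$. Also,

$$F_n(\bar W)-p=n^{-1/2}\beta+(I+n^{-1/2}\beta')d_0+O(n^{-1/2}|d_0|^2).$$

By (2.2), the first term of (4.1) is $\frac12\operatorname{tr}(HC)+\frac12\beta^TH\beta+o(1)$. In case (b) the quadratic part of $B$ contributes

$$\tfrac12\operatorname{tr}(HC)+\tfrac12\beta^TH\beta+n^{-1/2}\operatorname{tr}(H\beta'C)+O(n^{-1/2}|\beta|+n^{-1}),$$

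and the moment bounds put the cubic part and the remainder within the same error.

For the second term use $\bar W=\bar W_i+\{W(X_i)-\bar W_i\}/n$ and the independence of $X_i$ and $\bar W_i$. These give

$$\begin{aligned}nE\{G_i(\bar W)-G_i(\bar W_i)\}&=E\,\nabla G_i(\bar W_i)^T(\tilde\theta_i-\bar W_i)+o(1)\\&=\nabla G_i(\tilde p)^T(\tilde\theta_i-\tilde p)+o(1).\end{aligned}$$

In case (b) both errors are $O(n^{-1})$, because $G_i$ is $C^3$ and $\bar W_i-\tilde p$ has mean and second moment $O(n^{-1})$. Now $F_n(\tilde q)=q+n^{-1/2}\beta(q)$. With $u=p+n^{-1/2}\beta$, the last directional derivative is therefore

$$-(\theta_i-u)^TH(u)(I+n^{-1/2}\beta')(\theta_i-p).$$

The vectors $\theta_i-p$ have average zero and empirical covariance $V(p)$. To the stated accuracy, the second term of (4.1) is thus $\operatorname{tr}\{H(u)(I+n^{-1/2}\beta')V(p)\}$. Replace $H(u)$ by $H(p)$, add the two terms and use $C+V=\operatorname{Cov}_p\{T(p)\}$. $\square$

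**5. Minimax regret for a smooth envelope.** We can now match the bounds. The balance in part (b), between the Fisher information of a prior and its spread, follows the second-order minimax theory of Levit [10] and Bickel [1].

THEOREM 5.1. *Assume* S.

(a) *The minimax regret satisfies*

$$\lim_{n\to\infty}D_n=\kappa^*=\sup_{p\in\operatorname{int}\Delta}\tfrac12\operatorname{tr}[H(p)\{J(p)+V(p)\}].$$

(b) *Suppose that the set of maximizers of $\kappa$ on $\Delta$ is finite and nonempty, and that all of them are regular. If $\lambda$ is the least value of $\lambda(p)$ among them, then*

$$D_n=\kappa^*-\lambda n^{-1/2}+o(n^{-1/2}).$$

PROOF. The lower bounds are Lemma 3.3.

(a) Fix $\varepsilon>0$. By Lemma 2.1 and compactness, $\Delta$ is covered by finitely many relatively open sets, on each of which $\kappa(T_l,p)<\kappa^*+\varepsilon$ for some unbiased $T_l$. A smooth subordinate partition of unity defines an unbiased field. Convexity gives $\kappa(T(p),p)<\kappa^*+\varepsilon$ on $\Delta$. Apply Theorem 4.1(a) with $\beta=0$.

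(b) Near a maximizer $p^*$ use the field

$$T(a)=\tau_{p^*}+\sum_r(a-p^*)_r\,\partial_r\tau_{p^*}.$$

It is of the required form, since each $\tau_{p^*}+\partial_r\tau_{p^*}$ is unbiased. With $h=p-p^*$, (2.4) gives $\kappa(T(p),p)=\kappa(p)+O(|h|^4)$. Every point that is not a maximizer has a neighborhood on which one unbiased statistic satisfies $\kappa(T,p)<\kappa^*$. Patching as in (a) gives a field that agrees with the displayed one near each maximizer and has $\kappa(T(p),p)<\kappa^*$ at all other points.

Fix $0<t<1$. Near $p^*$ put

$$\beta(p)=-t\,\chi(p)J(p^*)\Gamma^{-1}h,$$

where $0\le\chi\le1$ is a smooth cutoff equal to one near $p^*$. Put $\beta=0$ away from the maximizers. By (3.2), $\beta^TH\beta\le t^2h^TQh+o(|h|^2)$. If the cutoffs have small enough supports, it follows that for some $c>0$,

$$\kappa(T(p),p)+\tfrac12\beta^TH\beta\le\kappa^*-c|h|^2$$

throughout $\Delta$, where $h$ is measured from the nearest maximizer.

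Outside fixed neighborhoods of the maximizers, Theorem 4.1(a) bounds the regret, for large $n$, by a constant smaller than $\kappa^*$. Near $p^*$ the trace in Theorem 4.1(b) is $-t\operatorname{tr}(A\Gamma^{-1})+O(|h|)$. Hence

$$\begin{aligned}D_n(\theta)&\le\kappa^*-c|h|^2-t\lambda(p^*)n^{-1/2}+O(n^{-1/2}|h|+n^{-1})\\&\le\kappa^*-t\lambda n^{-1/2}+O(n^{-1}).\end{aligned}$$

Let $t\uparrow1$. $\square$

EXAMPLE 5.1. Robbins' problem. Here $f_0$ and $f_1$ are the $N(-1,1)$ and $N(1,1)$ densities, and the loss counts misclassifications. Write $\phi$ and $\Phi$ for the standard normal density and distribution function. With $s=\frac12\log\{p/(1-p)\}$,

$$R(p)=p\Phi(-1-s)+(1-p)\Phi(s-1),\qquad H(p)=4\phi(1)e^{-s^2/2}\cosh^3s.$$

Since $H$ tends to zero at both endpoints, S holds with a linear extension of $R$. We have $V=1/(4\cosh^2s)$ and $V/J=1-\int f_0f_1/f_p\,dx$. Symmetrizing the integrand shows that $V/J$ equals

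$$\eta(s)=E\frac{\sinh^2X}{\cosh^2s+\sinh^2X},\qquad X\sim N(1,1).$$

Theorem 5.1(a) gives

$$\lim_{n\to\infty}D_n=\frac{\phi(1)}2\max_s\Big[e^{-s^2/2}\cosh s\,\Big\{1+\frac1{\eta(s)}\Big\}\Big].\tag{5.1}$$

The balanced case $s=0$ is a strict local minimum of this expression, because $e^{-s^2/2}\cosh s=1+O(s^4)$ while $\eta''(0)<0$.

Robbins' rule estimates $p$ by the average of $T(x)=(1+x)/2$. By Theorem 4.1, the maximum regret of its leave-one-out form tends to

$$\frac{\phi(1)}2\max_s\{e^{-s^2/2}\cosh s\,(2+\cosh^2s)\}.\tag{5.2}$$

The following figures come from numerical evaluation and are not used in any proof. The value of (5.1) is about $0.382$, attained near $p=0.062$ and $p=0.938$, compared with $\kappa(1/2)\approx0.341$. The two maxima are numerically nondegenerate, with $\lambda\approx0.94$. The value of (5.2) is about $1.40$.

EXAMPLE 5.2. Prediction in a finite population. Each $\theta_i\in\{0,1\}$ is revealed with probability $\alpha\in(0,1)$ and erased otherwise, and the loss is squared error. Then $R=(1-\alpha)V$, $H=2(1-\alpha)$ and $J=V/\alpha$, so that $\kappa(p)=(\alpha^{-1}-\alpha)p(1-p)$. The only maximizer is $1/2$, and it is regular. Therefore

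$$D_n=\frac{1-\alpha^2}{4\alpha}-\frac{(1-\alpha)(1+\alpha)^{1/2}}{2\alpha^{3/2}}\,n^{-1/2}+o(n^{-1/2}).$$

**6. Minimax regret for a finite sample space.** Assume F. Now $\tau_p$ and $\Sigma(p)=C(\tau_p,p)$ are defined on all of $\Delta$. The matrix $\Sigma(p)$ is positive definite, because no nonzero linear combination of the components of $\tau_p$ is constant and each $f_j$ is positive.

Let $\mathcal D_p$ be the finite set of nonrandomized Bayes rules at $p$, and let $s_\delta$ be the gradient of $r(\delta,\cdot)$. Define

$$\mathcal K_p=\{t(q-p):t\ge0,\ q\in\Delta\},\qquad l_p(\delta,h)=s_\delta^Th-\min_{\delta'\in\mathcal D_p}s_{\delta'}^Th.$$

Consider the following game. Nature chooses $h\in\mathcal K_p$. The statistician observes $Y=h+Z$, where $Z\sim N(0,\Sigma(p))$, and selects $\delta\in\mathcal D_p$ with probability $\psi_\delta(Y)$. The risk and the value are

$$\varrho_p(h,\psi)=E\sum_{\delta\in\mathcal D_p}\psi_\delta(Y)\{l_p(\delta,h)-s_\delta^TV(p)\Sigma(p)^{-1}Z\},\tag{6.1}$$

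$$\gamma(p)=\inf_\psi\sup_{h\in\mathcal K_p}\varrho_p(h,\psi).$$

Choosing $\delta$ with $l_p(\delta,Y)=0$ shows that $\gamma$ is bounded above.

THEOREM 6.1. *Under* F, $\ \lim_{n\to\infty}n^{-1/2}D_n=\sup_{p\in\Delta}\gamma(p)$.

The proof uses two lemmas, the first of which accounts for the noise term in (6.1). Fix $p$ and $\delta_0\in\mathcal D_p$. For a component rule $\delta$ and a function $t$ on $\mathcal X$ put

$$\Lambda_\delta=\sum_iL(\theta_i,\delta(X_i)),\qquad Z_n(t)=n^{-1/2}\sum_i\{t(X_i)-Et(X_i)\},$$

$$\zeta_{\delta,n}=n^{-1/2}\{\Lambda_\delta-\Lambda_{\delta_0}-E(\Lambda_\delta-\Lambda_{\delta_0})\}.$$

Near $p$ the envelope is the minimum of the risks of the rules in $\mathcal D_p$. For $\bar\theta$ near $p$, $h=n^{1/2}(\bar\theta-p)$ and $\delta\in\mathcal D_p$, we thus have

$$\Lambda_\delta-nR(\bar\theta)=n^{1/2}\{l_p(\delta,h)+\zeta_{\delta,n}\}+(\Lambda_{\delta_0}-E\Lambda_{\delta_0}).\tag{6.2}$$

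If $n\to\infty$ and $\bar\theta\to p$, the variables $Z_n(t)$ and $\zeta_{\delta,n}$ converge jointly, with all moments, to centered normal variables $Z(t)$ and $\zeta_\delta$. Write $Z=Z(\tau_p)$. Every real $t$ can be written as $c^T\tau_p+t_0$, where $c=\int gt\,d\mu$ and $t_0$ has the same mean under all states.

LEMMA 6.1. *The variables $Z(t_0)$ are independent of $(Z,(\zeta_\delta)_{\delta\in\mathcal D_p})$, and for $\delta\in\mathcal D_p$,*

$$E(\zeta_\delta\mid Z)=-(s_\delta-s_{\delta_0})^TV(p)\Sigma(p)^{-1}Z.$$

PROOF. By (2.3), $\operatorname{Cov}\{Z,Z(t_0)\}=0$. Put $u_j(x)=L(e_j,\delta(x))-L(e_j,\delta_0(x))$. Both rules minimize the posterior loss at every $x$, so $\sum_jp_jf_j(x)u_j(x)=0$. Also $E_{e_j}u_j=(s_\delta-s_{\delta_0})^T(e_j-p)$. Hence

$$\operatorname{Cov}\{\zeta_\delta,Z(t)\}=-\sum_jp_j(E_{e_j}u_j)(E_{e_j}t)=-(s_\delta-s_{\delta_0})^TV(p)c.$$

Both assertions follow from joint normality. $\square$

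LEMMA 6.2. *For every $\varepsilon>0$ there are a constant $M$ and a Lipschitz strategy $\psi$ such that $\sup_{h\in\mathcal K_p}\varrho_p(h,\psi)\le\gamma(p)+\varepsilon$ and $\psi_\delta(y)=0$ whenever $l_p(\delta,y)>M$.*

PROOF. Start with a strategy whose maximum risk is at most $\gamma(p)+\varepsilon/3$. The noise term in (6.1) has bounded expectation, and $l_p(\delta,\cdot)$ is nonnegative and Lipschitz. The selected rule therefore satisfies $El_p(\delta,Y)\le K$ for all $h\in\mathcal K_p$.

On the event $l_p(\delta,Y)>M$, which has probability at most $K/M$, switch to a rule with $l_p(\delta,Y)=0$. This raises the loss by at most $K|Z|$. By the Cauchy–Schwarz inequality, it raises the risk by $O(M^{-1/2})$.

Fix $M$ large and convolve the strategy with a smooth density supported in a small ball. In (6.1), transfer the convolution to the factors that multiply $\psi_\delta(h+z)$. Wherever $\psi_\delta(h+z)>0$ we have $l_p(\delta,h)\le M+K|z|$. The change in risk therefore tends to zero with the radius, uniformly in $h$. The support property persists with a larger $M$. $\square$

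PROOF OF THEOREM 6.1. For the upper bound fix $p\in\Delta$ and take $\psi$ from Lemma 6.2. Select $\delta$ with probability $\psi_\delta\{n^{1/2}(\bar\tau_p-p)\}$, where $\bar\tau_p$ is the sample average, and apply it to every observation. By (6.2), for $\bar\theta$ near $p$ the regret is

$$n^{1/2}E\Psi_h\{Z_n(\tau_p),\zeta_n\},\qquad\Psi_h(z,\zeta)=\sum_\delta\psi_\delta(h+z)\{l_p(\delta,h)+\zeta_\delta\}.$$

Both $|\Psi_h|$ and its local Lipschitz constant are at most $K(1+|z|+|\zeta|)$, uniformly in $h$. The normal approximation is thus uniform in $h$. By Lemma 6.1, $p$ has a relatively open neighborhood $U_p$ on which the regret is at most $n^{1/2}\{\gamma(p)+2\varepsilon\}$ for all large $n$.

Cover $\Delta$ by finitely many of these neighborhoods, say $U_l$. Take a smooth partition of unity $(\chi_l)$ on $\mathbb R^k$, with bounded derivatives and $\Delta\cap\operatorname{supp}\chi_l\subset U_l$. Use the $l$th rule with probability $\chi_l(\bar T)$, where $T$ is unbiased. If $\bar\theta\notin U_l$, that rule is used with exponentially small probability. If $\bar\theta\in U_l$, the quantity (6.2) at the selected $\delta$ has $L^2$ norm $O(n^{1/2})$, so replacing $\chi_l(\bar T)$ by $\chi_l(\bar\theta)$ costs $O(1)$. The maximum regret is therefore at most $n^{1/2}(\sup\gamma+2\varepsilon)+O(1)$.

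For the lower bound fix $p$ and a finitely supported prior $\pi$ on $\mathcal K_p$. Given $h$, take a state sequence with $n^{1/2}(\bar\theta-p)\to h$ and permute it uniformly at random. By exchangeability, the posterior of $\theta_i$ depends only on $X_i$ and the histogram of the sample. Some Bayes procedure thus applies one component rule, chosen from the histogram, to all observations. If $\delta\notin\mathcal D_p$, then $\Lambda_\delta>\Lambda_{\delta_0}$ except with exponentially small probability. At a cost $o(1)$ we may restrict the choice to $\mathcal D_p$ and use (6.2).

Delete one coordinate of the histogram and add independent uniform $(-\frac12,\frac12)$ variables to the others. Center at the mean under $f_p$, divide by $n^{1/2}$ and call the result $y_n$. The histogram can be recovered from $y_n$. We claim that, for each $h$, the law of $y_n$ and the signed measures $E(\zeta_{\delta,n};\,y_n\in\cdot)$ converge in total variation to their Gaussian counterparts.

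To see this, tabulate the observations by state, obtaining independent multinomial rows. Choose a state with $p_j>0$ and attach the uniform variables to its row. By the local limit theorem, the standardized density of that row converges in $L^1$. Bounded second moments give convergence with weight $1+|x|$ as well. The other centered and scaled rows converge in distribution, with bounded second moments. Up to vanishing errors, they translate $y_n$ and enter $\zeta_{\delta,n}$ linearly. Continuity of translation in weighted $L^1$ proves the claim.

The limiting observation is equivalent to $h+Z$ together with the variables $Z(t_0)$. By Lemma 6.1 the latter serve only as randomization. Hence

$$\liminf_{n\to\infty}n^{-1/2}D_n\ge\inf_\psi\int\varrho_p(h,\psi)\,d\pi(h).$$

The strategies form a convex, weak-star compact subset of $L^\infty$, on which each $\varrho_p(h,\cdot)$ is affine and continuous. By the minimax theorem, the supremum of the right-hand side over finitely supported $\pi$ is $\gamma(p)$. $\square$

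For two states the answer involves a single universal function. With $Z\sim N(0,1)$ and $h_+=\max(h,0)$, define

$$G(\rho)=\inf_{0\le\psi\le1}\ \sup_{h\in\mathbb R}\ [h_+-E\{\psi(h+Z)(h-\rho Z)\}].\tag{6.3}$$

At $\rho=0$ this is the minimax regret for deciding the sign of a normal mean. The prior $h\sim N(0,\rho)$ makes $h-\rho Z$ independent of $h+Z$, so $G(\rho)\ge\{\rho/(2\pi)\}^{1/2}$. A *plug-in rule* applies to every observation a Bayes rule against $\bar T$, truncated to $[0,1]$, where $T$ is a fixed unbiased statistic.

COROLLARY 6.1. *Assume* F *with $k=1$, and suppose that $R$ is not affine. Let its slope drop by $a_l>0$ at the interior points $q_l$. Put $\sigma_l^2=\Sigma(q_l)$ and $\rho_l=q_l(1-q_l)/\sigma_l^2$. Then*

$$\lim_{n\to\infty}n^{-1/2}D_n=\max_la_l\sigma_lG(\rho_l).$$

*For every plug-in rule, $\liminf n^{-1/2}\max_\theta D_n(\theta)$ is strictly larger.*

PROOF. At $q_l$ the risk (6.1) is affine in the slope, so only the two extreme slopes matter. Let $\psi$ be the probability of the smaller one. Rescaling by $\sigma_l$ gives $\gamma(q_l)=a_l\sigma_lG(\rho_l)$. At other interior points there is only one slope. At an endpoint, $V=0$ and one rule is optimal throughout $\mathcal K_p$. In both cases $\gamma=0$.

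Consider a plug-in rule at a maximizing corner, in the units of (6.3). By (6.2) and Lemma 6.1, its normalized regret converges, for each $h$, to the risk of $\psi_0(y)=P(y+Z'>0)$. Here $Z'$ is the centered normal variable, possibly zero, arising from $T-\tau_{q_l}$. With $c^2=1+\operatorname{Var}Z'$, that risk is

$$|h|\Phi(-|h|/c)+(\rho/c)\phi(h/c).$$

Choose $b$ so that this is less than half its maximum for $|h|>b$, and choose $y_0>(1+\rho)b/\rho$. Subtract $t\in(0,\frac12)$ from $\psi_0$ on $[y_0,y_0+1]$, where $\psi_0\ge\frac12$. The risk changes by

$$t\int_{y_0}^{y_0+1}\{(1+\rho)h-\rho y\}\phi(y-h)\,dy.$$

The integral is bounded in $h$, and is continuous and strictly negative on $[-b,b]$. For small $t$ the maximum risk decreases. Thus $\psi_0$ does not attain $G(\rho)$. $\square$

EXAMPLE 6.1. Binary denoising. A binary sequence passes through a symmetric channel with crossover probability $0<\varepsilon<1/2$, and the loss counts errors. Here $R(p)=\min(p,\varepsilon,1-p)$, with unit drops in slope at $\varepsilon$ and $1-\varepsilon$. The only unbiased statistic is $(x-\varepsilon)/(1-2\varepsilon)$. Corollary 6.1 gives

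$$D_n\sim\frac{\{n\varepsilon(1-\varepsilon)\}^{1/2}}{1-2\varepsilon}\,G\{(1-2\varepsilon)^2\}.$$

The denoiser of [15] with empty context is the plug-in rule for this problem. It attains the minimax order of Robbins' regret, but for no such $\varepsilon$ does it attain the minimax constant.

**7. Discussion.** The matrix $V$ plays the same role in both cases. For a smooth envelope it adds $\frac12\operatorname{tr}(HV)$ to the cost $\frac12\operatorname{tr}(HJ)$ of estimating the mixing proportions. At a corner it produces the noise term in (6.1), which is what makes threshold rules improvable. In the smooth case the lower bounds use only mixtures of independent states, so these priors are least favorable through the second term.

Some questions are not settled here. We have no closed form for $G(\rho)$ when $\rho>0$, and envelopes that are neither twice differentiable nor piecewise affine are not covered. Our benchmark throughout is Robbins' best simple rule. The permutation invariant oracle of [5, 7] and the sliding-window oracles of [14, 15] define other regrets, whose constants would need a separate analysis.
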